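\documentclass{amsart}
\usepackage{amssymb}
\parskip=\smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\overline{\mathbb{D}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\dibar}{\overline\partial}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}

\begin{document}
\title{Noncritical extension suffices for the Oka principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Forstneri\v c's theorem that Runge approximation
on convex sets implies the Oka principle for sections of holomorphic fiber
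bundles over a Stein manifold $X$. The proof uses no Morse theory and
attaches no handles: on $X\times\C^N$ there is no critical level to cross.
\end{abstract}

\maketitle

\section*{INTRODUCTION}

A complex manifold $Y$ has the {\em Oka property} if the following form of
the theorems of Oka \cite{O} and Grauert \cite{G1} holds for it. Whenever
$K$ is a compact $\cO(X)$-convex set in a Stein manifold $X$, a continuous
map $X\to Y$ that is holomorphic near $K$ can be deformed to a holomorphic
map, through maps that are holomorphic near $K$ and as close as we please to
the given one on $K$. Gromov \cite{Gr} asked whether this can be tested on
model sets in Euclidean spaces. Forstneri\v c \cite{F1} showed that it can.

\begin{theorem}
\label{T0}
Suppose that $Y$ has the {\em convex approximation property (CAP)}: for every
$m$ and every compact convex set $C\subset\C^m$, each map to $Y$ holomorphic
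near $C$ is a uniform limit on $C$ of entire maps $\C^m\to Y$. Then $Y$ has
the Oka property.
\end{theorem}

We give a simpler proof of this theorem and of its precise form, theorem
\ref{T1} below.

The proof in \cite{F1}, like its later version in
\cite[Chapters 3 and 5]{F3}, climbs through the sublevel sets of a strongly
plurisubharmonic Morse function on $X$. Between critical levels one attaches
small convex bumps, following Henkin and Leiterer \cite{HL}. This is the
{\em noncritical case}. The {\em critical case} needs a normal form at the
critical point, a Mergelyan theorem for manifold-valued maps on a domain with
a totally real handle, and a second plurisubharmonic function adapted to the
handle. Gromov's other scheme (\cite{Gr}, \cite{FP}, \cite{St}) has no
handles, but it requires approximation and gluing for multi-parameter
families of maps on nonconvex sets.

Our observation is that the noncritical case is enough. Let $X\subset\C^N$,
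and ignore for a moment the set $K$ and the noncompactness of $X$. A
continuous map $X\to Y$ is close to a real analytic one, that is, to a map
$F(z,\bar z)$ with $F$ holomorphic near the graph $w=\bar z$ in
$X\times\C^N$. The function $|w-\bar z|^2$ is strongly plurisubharmonic, and
it has {\em no critical points off the graph}, whatever the topology of $X$.
So the noncritical case approximates $F$ by a holomorphic map $G$ defined far
from the graph, and
\[
        G\bigl(z,(1-t)\bar z\bigr),\qquad 0\le t\le 1,
\]
is a homotopy that ends at the holomorphic map $G(z,0)$. To get approximation
on $K$, we replace $\bar z$ by an explicit map that vanishes near $K$.

We know of no earlier use of this device to remove the critical case, but it
has relatives. Passing to a graph in more variables goes back to Oka, and
real parameters are treated as complex variables in \cite[\S 5]{F1} and
\cite{F2}. Our Stein neighborhood is built in the manner of Grauert \cite{G2}
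and H\"ormander and Wermer \cite{HW}. The noncritical case is essentially
that of \cite{HL} and \cite{F1}. In place of the splitting lemma of \cite{F1}
we glue only the cores of sprays, by a contraction, as is done in \cite{OAI}
and \cite{An}.

The added variables raise the dimension in which CAP is used. This costs
nothing, because An, Du, Guo, Wang and Xie \cite{An}, building on OpenAI's
work on K3 surfaces \cite{OAI}, have shown that convex approximation in
dimension $\dim Y$ implies CAP. We include a short proof of their result, so
that nothing here depends on those papers. It is not needed for theorem
\ref{T0}.

\section{The main results}

Let $P\subset\C^k$ be the cube on which all real coordinates lie in $[-1,1]$.
Following \cite{F1}, we call
\begin{equation}
\label{special}
   Q=\{z\in P\colon \im z_k\le h(z_1,\dots,z_{k-1},\re z_k)\}
\end{equation}
a {\em special convex set} if $h$ is smooth and concave and $|h|<1$.

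\begin{definition}
$Y$ satisfies ${\rm CAP}_k$ if each map to $Y$ holomorphic near a special
convex set $Q\subset\C^k$ is a uniform limit on $Q$ of maps holomorphic
near $P$.
\end{definition}

Let $\pi\colon E\to X$ be a holomorphic fiber bundle. Distances in $E$ and $Y$
refer to complete Riemannian metrics. The sections of $E$ satisfy the
{\em Oka principle} if the following holds. Given a compact $\cO(X)$-convex
set $K$ (possibly empty), a continuous section $f_0$ holomorphic near $K$,
and $\epsilon>0$, there is a homotopy of continuous sections $f_t$
$(0\le t\le1)$ such that $f_1$ is holomorphic on $X$, and all $f_t$ are
holomorphic on one neighborhood of $K$ and $\epsilon$-close to $f_0$ on $K$.

\begin{theorem}[The main theorem; {\cite[Theorem 1.2]{F1}}]
\label{T1}
Let $Y$ be a complex manifold of dimension $p$ satisfying ${\rm CAP}_{n+p}$.
Then the Oka principle holds for the sections of every holomorphic fiber
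bundle with fiber $Y$ over a Stein manifold $X$ of dimension at most $n$. In
particular it holds for maps $X\to Y$.
\end{theorem}

This is immediate from the next two statements. The first contains theorem
\ref{T0}.

\begin{theorem}
\label{T2}
If $Y$ has {\rm CAP}, then the Oka principle holds for the sections of every
holomorphic fiber bundle with fiber $Y$ over a Stein manifold.
\end{theorem}

\begin{theorem}[cf.\ {\cite[Theorem 1.4 and Corollary 1.5]{An}}]
\label{T3}
If $Y$ satisfies ${\rm CAP}_k$ for some $k\ge\dim Y$, then $Y$ has {\rm CAP}.
\end{theorem}

We write psh for plurisubharmonic. A {\em Stein compact} is a compact set with
a basis of Stein neighborhoods. Besides standard one-variable theory, we use
the following classical results.
\begin{itemize}
\item[(A)] A Stein manifold embeds properly in some $\C^M$, the Oka--Weil
theorem holds on it, and every holomorphic subbundle of a vector bundle over
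it has a holomorphic complement (see \cite[Chapter 2]{F3}).
\item[(B)] A complex manifold with a continuous strongly psh exhaustion
function is Stein (\cite{G2}, \cite{N}).
\item[(C)] A locally closed Stein submanifold of a complex manifold has an
open Stein neighborhood \cite{S}.
\item[(D)] On a relatively compact, smoothly bounded, strongly pseudoconvex
domain in a Stein manifold, the equation $\dibar g=\omega$ for bounded smooth
$\dibar$-closed $(0,1)$-forms $\omega$ has a linear solution operator that is
bounded in the sup norms \cite{Ke}.
\end{itemize}

{\em Organization of the paper.} The gluing lemma is in \S 2. Theorem
\ref{T2} is proved in \S 3 and theorem \ref{T3} in \S 4; these two sections
are independent of each other. In \S 5 we compare the argument with the
earlier one.

\section{A gluing lemma}

In this section $\pi\colon E\to X$ is a holomorphic fiber bundle with fiber
$Y$ over any complex manifold. We start with a standard tubular neighborhood.

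\begin{lemma}
\label{Ltube}
Let $q\colon\Omega\to X$ be a holomorphic submersion of a Stein manifold, and
let $\iota\colon\Omega\to\C^M$ be a proper holomorphic embedding. There is a
holomorphic map $\rho$ from a neighborhood of $(q,\iota)(\Omega)$ in
$X\times\C^M$ to $\Omega$ such that $q(\rho(x,\xi))=x$ and
$\rho(q(e),\iota(e))=e$.
\end{lemma}

\begin{proof}
Let $\nu$ be a holomorphic complement of $d\iota(\ker dq)$ in
$\Omega\times\C^M$. The map $\nu\ni(e,v)\mapsto(q(e),\iota(e)+v)$ embeds the
zero section and has invertible differential along it. It is therefore
biholomorphic near the zero section. Let $\rho$ be its inverse followed by the
projection $\nu\to\Omega$.
\end{proof}

A {\em spray} over an open set $U\subset X$ is a holomorphic map
$F\colon U\times W\to E$ with $\pi(F(x,t))=x$, where $W$ is an open polydisc
centered at $0\in\C^M$. Its {\em core} is $F(\cdot,0)$. It is
{\em dominating} if each $F(x,\cdot)\colon W\to E_x$ is a submersion.

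A section $f$ holomorphic near a Stein compact $A$ is the core of a dominating
spray over a neighborhood of $A$. Indeed, apply lemma \ref{Ltube} to a Stein
neighborhood of $f(A)$ given by (C), and put $F(x,t)=\rho(x,\iota(f(x))+t)$
for small $t$.

Let $F$ be a dominating spray over a Stein open set $O$, and choose a
holomorphic complement $H$ of $\ker\partial_tF$ in the trivial bundle over
$O\times W$. By the inverse function theorem, each $e\in E_x$ near $F(x,t)$
equals $F(x,t+c)$ for a unique small $c\in H_{x,t}$, which depends
holomorphically on $(x,t,e)$. Hence, wherever a spray $G$ is close to $F$,
\begin{equation}
\label{transition}
        G(x,t)=F\bigl(x,t+c(x,t)\bigr)
\end{equation}
with $c$ holomorphic. On subsets of a fixed compact set in $O\times W$, the
map $c$ tends uniformly to zero with the distance from $G$ to $F$.

\begin{lemma}
\label{Lglue}
Let $S_1,\dots,S_k$ be compact sets whose union $S$ is a Stein compact. Let
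$U_i\supset S_i$ be open, and let $O$ be a Stein open set containing
$S_i\cap S_j$ for all $i\ne j$. Suppose that, for each $i$, sprays $F_i^\nu$ on
$U_i\times W$ converge locally uniformly on $(U_i\cap O)\times W$, as
$\nu\to\infty$, to one dominating spray $F\colon O\times W\to E$. If
$F_1^\nu=F_1$ does not depend on $\nu$, then the core of $F_1$ is a uniform
limit on $S_1$ of sections holomorphic near $S$.
\end{lemma}

\begin{proof}
Choose open sets $S_i\subset V_i\Subset U_i$ with
$\overline V_i\cap\overline V_j\subset O$ for $i\ne j$, and a domain $D$ as in
(D) with $S\subset D\Subset\bigcup V_i$. Put $D_i=D\cap V_i$. Let $\{\chi_i\}$
be a smooth partition of unity near $\overline D$ subordinate to $\{V_i\}$.

Let $h=(h_{ij})$ be an additive cocycle of bounded holomorphic maps
$D_i\cap D_j\to\C^M$. The maps $g_i=\sum_l\chi_lh_{il}$ satisfy
$g_i-g_j=h_{ij}$, so the forms $\dibar g_i$ define a bounded $\dibar$-closed
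form on $D$. Subtracting from each $g_i$ the solution given by (D), we get
bounded holomorphic maps $T_ih\colon D_i\to\C^M$ with $T_ih-T_jh=h_{ij}$. The
operators $T_i$ are linear and bounded.

Fix $\epsilon>0$ with $\{|t|\le2\epsilon\}\subset W$. For large $\nu$,
\eqref{transition} gives $F_i^\nu(x,t)=F(x,t+c_i(x,t))$ for
$x\in\bigcup_{j\ne i}(D_i\cap D_j)$ and $|t|<2\epsilon$. As $\nu\to\infty$, the
maps $c_i$ and, by Cauchy's estimates, their $t$-derivatives tend uniformly to
zero for $|t|\le\epsilon$. Consider the complete metric space of tuples
$b=(b_i)$ of holomorphic maps $b_i\colon D_i\to\C^M$ with $|b_i|\le\epsilon$,
and the cocycle
\[
        h(b)_{ij}=c_j(\cdot,b_j)-c_i(\cdot,b_i)\quad(i\ne j),\qquad h(b)_{ii}=0.
\]
For large $\nu$ the map $b\mapsto(T_ih(b))_i$ is a contraction of this space,
and its fixed point tends to zero as $\nu\to\infty$. At the fixed point,
$b_i+c_i(\cdot,b_i)=b_j+c_j(\cdot,b_j)$ on $D_i\cap D_j$. So the sections
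$F_i^\nu(x,b_i(x))$ agree on the overlaps and define a holomorphic section
over $D$. On $S_1$ it tends to the core of $F_1$.
\end{proof}

\begin{corollary}
\label{Cbump}
Let $A$ and $A\cup B$ be Stein compacts, where $B$ is a compact subset of a
coordinate chart over which $E$ is trivial, and $C=A\cap B$ is convex in this
chart. Assume that
\begin{itemize}
\item[$(*)$] for every closed polydisc $\Delta$, each map to $Y$ holomorphic
near $C\times\Delta$ is a uniform limit of entire maps on some neighborhood of
$C\times\Delta$.
\end{itemize}
Then each section holomorphic near $A$ is a uniform limit on $A$ of sections
holomorphic near $A\cup B$.
\end{corollary}

Note that $(*)$ holds if $Y$ has CAP.

\begin{proof}
The case $C=\emptyset$ is trivial. Otherwise take a dominating spray $F$ near
$A$ whose core is the given section. After shrinking $W$, we get from $(*)$ a
convex open set $O\supset C$ and entire maps $G^\nu$ converging to $F$ on
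$O\times W$. Apply lemma \ref{Lglue} to $F$ near $A$ and $G^\nu$ near $B$.
\end{proof}

\section{Proof of theorem \ref{T2}}

Throughout this section $Y$ has CAP, and $\pi\colon E\to X$ is a holomorphic
fiber bundle with fiber $Y$ over a Stein manifold.

\begin{proposition}
\label{P}
Let $K\subset L\subset X$ be compact, with $K$ being $\cO(X)$-convex. Let $f$
be a continuous section holomorphic near $K$, and let $\epsilon>0$. There is a
homotopy of continuous sections $f_t\colon X\to E$ with $f_0=f$, all
holomorphic on one neighborhood of $K$ and $\epsilon$-close to $f$ on $K$,
such that $f_1$ is holomorphic near $L$.
\end{proposition}

The theorem follows from this. Exhaust $X$ by compact $\cO(X)$-convex sets
$K_0\subset K_1\subset\cdots$, where $K_0$ is a neighborhood of $K$ near which
the given section is holomorphic. Apply the proposition successively to the
pairs $(K_{j-1},K_j)$ with errors $2^{-j}\epsilon$, and run the $j$-th homotopy
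for $1-2^{1-j}\le t\le1-2^{-j}$. As $t\to1$ the sections converge uniformly on
compacts to a holomorphic section, which completes the homotopy.

We turn to the proof of the proposition, beginning with the noncritical case.
This is the only step that uses CAP.

\begin{lemma}
\label{Lnoncrit}
Let $\psi$ be a smooth strongly psh exhaustion function on a complex manifold
$Z$, with no critical value in $[a,b]$. For any holomorphic fiber bundle over
$Z$ with fiber $Y$, each section holomorphic near $\{\psi\le a\}$ is a uniform
limit on this set of sections holomorphic near $\{\psi\le b\}$.
\end{lemma}

\begin{proof}
At a point of $S=\{a\le\psi\le b\}$, take as first coordinate the sum of the
holomorphic linear and quadratic terms in the Taylor expansion of $\psi$. This
is possible since $d\psi\ne0$. The second order part of $\psi$ is then its Levi
form, so $\psi$ is strongly convex near the point (Narasimhan's lemma). Hence
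$S$ is covered by the interiors of closed coordinate balls $V_1,\dots,V_k$ near
which $\psi$ is strongly convex and the bundle is trivial.

Choose smooth functions $\chi_j\ge0$ supported in $V_j$, with
$\sum\chi_j\le1$ on $Z$ and $\sum\chi_j=1$ on $S$. For small $\delta>0$ all the
functions $\psi_j=\psi-\delta(\chi_1+\dots+\chi_j)$ are strongly psh
exhaustions and are convex on each $V_i$. If $a\le c\le b-\delta$, the Stein
compacts $A_j=\{\psi_j\le c\}$ increase from $A_0=\{\psi\le c\}$ to
$A_k=\{\psi\le c+\delta\}$. The set $A_j$ is the union of $A_{j-1}$ and
$A_j\cap V_j$, whose intersection $A_{j-1}\cap V_j$ is convex. So $k$
applications of corollary \ref{Cbump} lead from the level $c$ to $c+\delta$,
and finitely many lead from $a$ to $b$.
\end{proof}

\smallskip
{\em The graph.} We embed $X$ as a closed submanifold of some $\C^N$ and write
$X_r=\{z\in X\colon|z|\le r\}$. We can arrange that
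\[
        K\subset\{|z|<1\}\quad\text{and}\quad f\text{ is holomorphic near }X_1.
\]
Indeed, let $f$ be holomorphic on an open set $U\supset K$, and start with a
proper embedding $z'$ such that $|z'|<1/2$ on $K$. There are finitely many
$g_i\in\cO(X)$ with $\max_i|g_i|<1$ on $K$ and $\max_i|g_i|>1$ on the compact
set $\{|z'|\le1\}\setminus U$. Append high powers of the $g_i$ to $z'$. After a
homotopy fixed near $X_1$, we may also assume that $f$ is smooth.

Write $s_+=\max(s,0)$ and $z\cdot w=\sum z_jw_j$. For $z,w\in\C^N$ put
\[
   \phi(z)=(|z|-1)_+\frac{\bar z}{|z|},\qquad
   u(z,w)=(|z|-1)_+^2+2|w|+|w|^2-2\re(z\cdot w),
\]
with $\phi(0)=0$. Thus $\phi=0$ on $X_1$. The identity
\[
   u=\bigl(|w|-(|z|-1)_+\bigr)^2+2(1-|z|)_+|w|+2\bigl(|z||w|-\re(z\cdot w)\bigr)
\]
shows that $u\ge0$, with equality exactly when $w=\phi(z)$. (This is Young's
inequality for a pair of conjugate convex functions.) It also shows that the
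sets $\{u\le c,\ |z|\le r\}$ are compact.

The function $u$ is convex in $w$. Since $\re(z\cdot w)$ is pluriharmonic,
$u-|w|^2$ is psh, and $u$ is smooth and strongly psh where $|z|>1$ and
$w\ne0$. We set
\[
        \Gamma_r=\{(z,\phi(z))\colon z\in X_r\}\subset X\times\C^N .
\]
Fix $1<s<r$ such that $L\subset\{|z|<s\}$ and $r$ is a regular value of $|z|$
on $X$. The next two lemmas will replace $f$ by a holomorphic map near
$\Gamma_r$.

\begin{lemma}
\label{Lstein}
The set $\{(f(z),\phi(z))\colon z\in X_r\}$ has an open Stein neighborhood
$\Omega$ in $E\times\C^N$.
\end{lemma}

\begin{proof}
Cover $f(X)$ by open sets $\Omega_\alpha\subset E$ that have holomorphic
embeddings $\iota_\alpha$ into Euclidean spaces. By (C) we may take
$\Omega_0\supset f(X_1)$. Let $\{\chi_\alpha\}$ be a smooth partition of unity
on $X$ subordinate to $\{f^{-1}(\Omega_\alpha)\}$, with $\chi_0=1$ near $X_1$.
For $e$ near $f(X)$ and $z=\pi(e)$ put
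\[
  \tau(e)=\sum_\alpha\chi_\alpha(z)\,
  \bigl|\iota_\alpha(e)-\iota_\alpha(f(z))\bigr|^2 .
\]
This smooth function is nonnegative, vanishes exactly on $f(X)$, and is psh
over a neighborhood of $X_1$. At a point of $f(X)$ its Levi form is
nonnegative, since the point is a minimum, and it is positive on nonzero
vectors tangent to the fiber. So adding a strongly psh function of $(z,w)$ to
$\tau$ gives a function that is strongly psh at the points $(f(z),w)$.

Let $S=\{(f(z),\phi(z))\colon z\in X_{r+1}\}$. By what was just said,
$\tau+|z|^2+|w|^2$ is strongly psh near $S$. Also $\tau+u$ is psh near $S$: it
is a sum of psh functions over a neighborhood of $X_1$, and it is strongly psh
at the points of $S$ with $|z|>1$. Choose a relatively compact open set
$V\supset S$ such that both statements hold near $\overline V$. The zero set of
$\tau+u$ over $X_{r+1}$ is $S$, so $\tau+u>\delta$ on
$\partial V\cap\{|z|\le r+1\}$ for some $\delta>0$. Then
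\[
   \frac1{\delta-\tau-u}+\frac1{r+1-|z|}+\tau+|z|^2+|w|^2
\]
is a strongly psh exhaustion of $\Omega=V\cap\{\tau+u<\delta,\ |z|<r+1\}$, and
(B) applies.
\end{proof}

\begin{lemma}
\label{Lweier}
Let $g$ be a continuous function on $X_r$ that agrees on $X_1$ with a function
holomorphic near $X_1$. Then $g$ is a uniform limit on $X_r$ of functions
$h(z,\phi(z))$ with $h\in\cO(X\times\C^N)$.
\end{lemma}

\begin{proof}
The uniform limits of such functions form a closed algebra $\cA$. It contains
the real function $z\cdot\phi(z)=|z|(|z|-1)_+$. By Weierstrass' theorem it
contains every continuous function of this one, in particular $(|z|-1)_+/|z|$.
Multiplying by $z_j$ gives $\bar\phi_j\in\cA$. Since $\phi_j\in\cA$ as well,
$\cA$ contains every continuous function of $\phi$. As $\phi$ is injective and
nonzero off $X_1$, this includes every continuous function on $X_r$ that
vanishes on $X_1$.

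Given $\delta>0$, the Oka--Weil theorem provides $g_0\in\cO(X)$ with
$|g-g_0|<\delta$ on $X_1$. Then $g-g_0$ is $\delta$-close on $X_r$ to a
continuous function that vanishes on $X_1$. Hence $g\in\cA$.
\end{proof}

The last lemma leads from a thin neighborhood of the graph to a large set
without meeting a critical point.

\begin{lemma}
\label{Lpsi}
For every neighborhood $O$ of $\Gamma_r$ there are a smooth strongly psh
exhaustion function $\psi$ on $X\times\C^N$ and numbers $a<b$ such that $\psi$
has no critical value in $[a,b]$ and
\[
   \Gamma_s\subset\{\psi\le a\}\subset O,\qquad
   X_s\times\{|w|\le s\}\subset\{\psi\le b\}.
\]
\end{lemma}

\begin{proof}
Choose $0<a<1$ so that $\{(z,w)\colon z\in X_r,\ u\le a\}\subset O$. Let $v$
be the convolution of $u$ with a radial mollifier on $\C^{2N}$, so concentrated
that $v<a/2$ on $\Gamma_{r+1}$. Then $v$ is convex in $w$, the function
$v-|w|^2$ is psh, and $v\ge u$ by subharmonicity. Put
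\[
   \psi=v+e^{k(|z|^2-r^2)},\qquad b=1+\max\{v(z,w)\colon|z|\le s,\ |w|\le s\}.
\]
This is a strongly psh exhaustion for every $k>0$. Since $a<1$, the inequality
$\psi\le a$ forces $|z|<r$ and $u\le a$, so $\{\psi\le a\}\subset O$. The other
two inclusions hold for large $k$.

Suppose that for arbitrarily large $k$ there is a critical point $(z,w)$ with
$a\le\psi(z,w)\le b$. The exponential term is at most $b$, so $|z|\le r+1$ for
large $k$. The point $w$ is critical for the convex function $v(z,\cdot)$,
hence is a minimum of it, and
\[
        u(z,w)\le v(z,w)\le v(z,\phi(z))<a/2 .
\]
Thus these critical points stay in a fixed compact set, and
$a/2<e^{k(|z|^2-r^2)}\le b$, which forces $|z|\to r$. In the equation
\[
        0=d\psi=dv+k\,e^{k(|z|^2-r^2)}\,d|z|^2
\]
on $X\times\C^N$, the term $dv$ stays bounded. The last term tends to infinity
in norm, because $r$ is a regular value. This is a contradiction.
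\end{proof}

\begin{proof}[Proof of proposition \ref{P}]
Apply lemma \ref{Ltube} to the set $\Omega$ of lemma \ref{Lstein} and the
submersion $(e,w)\mapsto\pi(e)$. Let $\iota$ be the embedding, and let $\rho_E$
be the $E$-component of $\rho$. The map $g(z)=\iota(f(z),\phi(z))$ is
continuous on $X_r$, and on $X_1$ it agrees with the holomorphic map
$\iota(f(z),0)$. By lemma \ref{Lweier} there is a holomorphic map $h$ on
$X\times\C^N$ with $h(z,\phi(z))$ close to $g(z)$ on $X_r$. Then
\[
        F(z,w)=\rho_E\bigl(z,h(z,w)\bigr)\in E_z
\]
is defined and holomorphic on a neighborhood $O$ of $\Gamma_r$, and
$F(z,\phi(z))$ is as close as we please to $f(z)$ on $X_r$.

Regard $F$ as a section of the bundle $E\times\C^N\to X\times\C^N$, whose fiber
is $Y$. By lemmas \ref{Lpsi} and \ref{Lnoncrit}, we can approximate it on
$\Gamma_s$ by a section $G$ holomorphic near $X_s\times\{|w|\le s\}$. So
$f'(z)=G(z,\phi(z))$ is as close as we please to $f(z)$ on $X_s$. Over $X_s$,
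perform in turn the homotopies
\[
   \rho_E\Bigl(z,\,(1-t)\,g(z)+t\,\iota\bigl(f'(z),\phi(z)\bigr)\Bigr)
   \qquad\text{and}\qquad G\bigl(z,(1-t)\phi(z)\bigr).
\]
The first leads from $f$ to $f'$ and stays close to $f$. The second leads from
$f'$ to the holomorphic section $G(\cdot,0)$. On $X\cap\{|z|<1\}\supset K$ we
have $\phi=0$, so both consist of holomorphic sections there, and the second
does not move.

Call the combined homotopy $\tilde f_t$. Choose a continuous function
$\chi\colon X\to[0,1]$ supported in $\{|z|<s\}$ and equal to $1$ near
$L\cup X_1$. Then $f_t(z)=\tilde f_{t\chi(z)}(z)$, extended by $f$ outside
$X_s$, has the required properties.
\end{proof}

This proves theorems \ref{T2} and \ref{T0}.

\section{Proof of theorem \ref{T3}}

We pass from points to polydiscs and then to polytopes, the route taken in
\cite{OAI} and \cite{An}. The manifold $Y$ is {\em strongly dominable} if for
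each $y\in Y$ some entire map $\C^k\to Y$ is a submersion at a preimage of $y$.

\begin{lemma}
\label{Ldom}
If $Y$ satisfies ${\rm CAP}_k$ with $k\ge\dim Y$, then $Y$ is strongly
dominable.
\end{lemma}

\begin{proof}
Let $\Sigma\subset\C$ be the open square $(-1,1)^2$ and $\Sigma_-$ its open
lower half. Let $\varphi\colon\Sigma\to\Sigma_-$ be a biholomorphism with a
fixed point. Give mapping spaces the compact-open topology. A holomorphic map
on $\Sigma^{k-1}\times\Sigma_-$ is a limit of maps holomorphic near the closure
(compose it with homotheties). By ${\rm CAP}_k$ with $h=0$ in \eqref{special},
it is a limit of maps holomorphic on $\Sigma^k$. So composition with $\varphi$
in the last variable is a continuous self-map of $\cO(\Sigma^k,Y)$ with dense
range. The same holds for each variable, hence for all of them at once. Thus
$\cO(\Sigma^k,Y)$ is dense in $\cO(\Sigma_-^k,Y)$.

By Koenigs' theorem \cite[Chapter 6]{Sh} there is a biholomorphism $\kappa$ of
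$\Sigma$ onto a domain $\Omega\ni0$ with $\kappa\circ\varphi=\mu\kappa$, where
$0<|\mu|<1$. It maps $\Sigma_-$ onto $\mu\Omega$. The domains
$\Omega_j=(\mu^{-j}\Omega)^k$ increase to $\C^k$, and by scaling
$\cO(\Omega_{j+1},Y)$ is dense in $\cO(\Omega_j,Y)$. Successive approximation
shows that entire maps are dense in $\cO(\Omega_0,Y)$. Since
$\Omega_0\cong\Sigma^k$ and $k\ge\dim Y$, there is a submersion $\Omega_0\to Y$
that takes $0$ to $y$. An entire map close to it is a submersion at a preimage
of $y$.
\end{proof}

Let $\cD$ be the closed unit disc; polydiscs are centered at $0$. The spokes
and sectors in the next proof come from Alarc\'on and Forstneri\v c \cite{AF}
and from \cite{OAI}. The use of two directions, here the slopes $0$ and
$\delta$, is akin to the two-strip argument of \cite{OAI}. We get both
directions from the induction hypothesis and glue only once.

\begin{lemma}
\label{Lpoly}
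Let $Y$ be strongly dominable, let $0\le m<N$, and let $f$ be a map to $Y$
holomorphic near $D_m=\cD^m\times\{0\}\subset\C^N$. There is a closed polydisc
$\Delta=\Delta_1\times\Delta'\subset\C\times\C^{N-1}$, a neighborhood of $D_m$,
such that for every large $R$ the map $f$ is a uniform limit on $\Delta$ of
maps holomorphic near $R\cD\times\Delta'$.
\end{lemma}

\begin{proof}
We use induction on $m$, for all $N$ at once. If $m=0$, then near $0$ we have
$f=G\circ\lambda$ with $G$ entire and $\lambda$ holomorphic, and we approximate
$\lambda$ by Taylor polynomials.

Assume the lemma for $m$, and let $f(\zeta,z)$ be holomorphic near
$\cD\times D_m\subset\C\times\C^N$. Choose $r>1$ and a dominating spray
$F(\zeta,z,t)$ with core $f$ over a neighborhood of $r\cD\times D_m$. For
$|a|=r$ the induction hypothesis applies to
\[
        F_a(z,t,v,\sigma)=F(a+v+\sigma z_1,\,z,\,t),\qquad v,\sigma\in\C,
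\]
which is holomorphic near $D_m\times\{0\}$. A change of $a$ only translates
$v$. So by compactness one closed polydisc
$\widehat\Delta=\Delta\times\overline W\times\{|v|,|\sigma|\le\eta\}$ serves
for all $a$. Shrink it so that $F$ is defined and dominating near
$(r+\eta)\cD\times\Delta\times\overline W$.

Choose an open polydisc $U$ with
$D_m\subset U\Subset\operatorname{int}\Delta$, and a closed polydisc
$\Pi\subset U$ that is a neighborhood of $D_m$. Let $e_1=(1,0,\dots,0)$, and fix
$0<\delta<\eta$ such that
\begin{equation}
\label{delta}
   \delta^2+\delta|z_1|<\eta\quad\text{and}\quad z+\beta e_1\in\Delta
   \qquad\text{for }z\in U,\ |\beta|\le2\delta .
\end{equation}
We claim that $r\cD\times\Pi$ is the required polydisc.

Let $R>r$. Cut the annulus $r\le|\zeta|\le R$ by radial segments into closed
sectors $S_j$ whose inner arcs have diameter less than $\delta^2$, and pick
$a_j$ on the $j$-th arc. Let $T$ be the union of $r\cD$ and the segments. By
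Mergelyan's theorem in the plane, the radial retraction $T\to r\cD$ can be
approximated by a polynomial $\alpha$. We may assume that $|\alpha|<r+\eta$ on
$T$ and $|\alpha-a_j|<\delta^2$ on $S_j\cap T$. Choose a slightly smaller
closed sector $C_j\subset S_j\setminus T$, reaching the outer circle, such that
\[
        |\alpha-a_j|<\delta^2\quad\text{on }B_j=\overline{S_j\setminus C_j}.
\]
The sets $T,C_1,C_2,\dots$ are disjoint, and their union has connected
complement. By Runge's theorem there is a polynomial $\beta$, as small as we
please on $T$, with
\[
        |\alpha-a_j-\delta\beta|<\delta^2\quad\text{on }C_j .
\]
The sets $T$, $B_j$, $C_j$ together make up $R\cD$. The open set
$\omega=\{|\alpha|<r+\eta,\ |\beta|<2\delta\}$ contains $T$ and every
$B_j\cap C_j$, hence all their pairwise intersections.

Write $\tilde z=z+\beta(\zeta)e_1$. Then
$\widetilde F(\zeta,z,t)=F(\alpha(\zeta),\tilde z,t)$ is a dominating spray over
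the Stein open set $O=\omega\times U\supset T\times\Pi$. The induction
hypothesis gives maps $G_j^\nu\to F_{a_j}$ on $\widehat\Delta$ whose first
variable ranges over a disc containing all values of $\tilde z_1$ for
$|\zeta|\le R+1$, $z\in U$. Consider the sprays
\[
   G_j^\nu\bigl(\tilde z,\ t,\ \alpha(\zeta)-a_j-\sigma\tilde z_1,\ \sigma\bigr),
\]
with $\sigma=0$ near $B_j\times\Pi$ and $\sigma=\delta$ near $C_j\times\Pi$.
They are well defined: the third argument equals
$(\alpha-a_j-\sigma\beta)-\sigma z_1$, which has modulus less than $\eta$ by
\eqref{delta}. Over $O$ we have $\tilde z\in\Delta$, so there they converge to
\[
   F_{a_j}(\tilde z,t,\alpha-a_j-\sigma\tilde z_1,\sigma)
   =F(\alpha,\tilde z,t)=\widetilde F .
\]
By lemma \ref{Lglue}, the core $f(\alpha(\zeta),z+\beta(\zeta)e_1)$ of
$\widetilde F$ is a uniform limit on $T\times\Pi$ of maps holomorphic near
$R\cD\times\Pi$. On $r\cD\times\Pi$ this core is as close to $f$ as we please.
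\end{proof}

\begin{proof}[Proof of theorem \ref{T3}]
By lemmas \ref{Ldom} and \ref{Lpoly} (with a dummy variable), a map holomorphic
near a closed polydisc can be approximated on it by maps holomorphic near a
polydisc with one radius enlarged at will. Treating the variables in turn and
passing to the limit, we can approximate it by entire maps.

Call a compact convex set $C$ {\em good} if, for every closed polydisc $\Delta$
of dimension $\ge0$, each map to $Y$ holomorphic near $C\times\Delta$ is a
uniform limit on $C\times\Delta$ of entire maps. A product $C$ of planar
compact convex sets is good. Indeed, $C\times\Delta$ has arbitrarily small
neighborhoods that are mapped onto an open polydisc by a product $\Theta$ of
Riemann maps. We approximate $f\circ\Theta^{-1}$ by entire maps and $\Theta$ by
polynomials.

Next, a good set $C$ satisfies condition $(*)$ of corollary \ref{Cbump}
(compare \cite{An}). Since $C\times\Delta$ is good too, it suffices to
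approximate a map $f$ holomorphic near $C$ on a fixed neighborhood of $C$. Take
a dominating spray $F$ with core $f$, a closed polydisc $\Delta\subset W$, and
one entire map $G$ very close to $F$ on $C\times\Delta$. By continuity,
\eqref{transition} holds with $c$ small on $U\times\Delta$ for some open
$U\supset C$. The contraction $t\mapsto-c(x,t)$ of $\frac12\Delta$ has a fixed
point $\lambda(x)$, holomorphic in $x\in U$, and $f(x)=G(x,\lambda(x))$. Now
approximate $\lambda$ by polynomials on a compact convex neighborhood of $C$.

Finally we show, by induction on the real dimension, that every compact convex
polytope $C$ is good. After a complex affine change of coordinates, its real
affine span is $\C^a\times\R^b\times\{0\}$. Let $C_0\supset C$ be a box in this
span; it is a product of planar sets, so it is good. We reach $C$ by finitely
many cuts $C_j=C_{j-1}\cap\{\ell_j\le0\}$, where each $\ell_j$ is real affine
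and nonconstant on the span. The polytope $C_{j-1}\cap\{\ell_j=0\}$ has lower
dimension, so it is good. Hence corollary \ref{Cbump} applies to
\[
   A=C_j\times\Delta,\qquad B=(C_{j-1}\cap\{\ell_j\ge0\})\times\Delta,
\]
and shows that $C_j$ is good if $C_{j-1}$ is. Thus $C$ is good. Every compact
convex set has a basis of neighborhoods that are polytopes, so $Y$ has CAP.
\end{proof}

This completes the proof of theorem \ref{T1}.

\section{Discussion and a problem}

From the proofs in \cite{F1} and \cite{F3} we have kept Siu's theorem, one
bounded $\dibar$-solution and the convex bumps. The Morse function, its normal
forms, the handles and the crossing of critical levels are gone. The only
passage from continuous to holomorphic data in \S 3 is lemma \ref{Lweier},
which rests on the theorems of Weierstrass and Oka--Weil. The critical points
that the topology of $X$ forces on $\psi$ below the level $b$ all lie in
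$\{\psi<a\}$, where $F$ is already holomorphic. No homotopy has to be carried
through the bumps either, since it is written down at the end.

Section 4 serves only to meet the hypothesis of theorem \ref{T1}, which is
restricted to special convex sets in one dimension. It also shows that
${\rm CAP}_{n+p}$ can be replaced there by ${\rm CAP}_p$, or by strong
dominability, with no bound on $\dim X$. That improvement is due to \cite{An}.

Like theorem 1.2 of \cite{F1}, our statements involve neither parameters nor
interpolation.

\begin{problem}
Can the graph and the function $u$ be adapted to give an equally short proof of
the parametric Oka principle with interpolation on reduced Stein spaces
\cite[Theorem 5.4.4]{F3}?
\end{problem}

\end{document}
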